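\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{col}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\bar\theta}
\newcommand{\w}{\wedge}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\p}{\partial}

\begin{document}
\title{Conformally flat almost K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all conformally flat almost K\"ahler structures in dimensions $2n\geq 8$. The result is local, and needs no further assumption on the curvature. Every such structure is conformal to a product of two $n$--dimensional space forms of opposite curvatures. Both factors are Lagrangian, and in suitable conformal coordinates $x$ and $y$ on the factors the symplectic form is a multiple of the mixed Hessian of $x\cdot y$ or of $\log|x-y|$. It follows that, up to scale, the only complete simply connected examples are $\C^n$ and a homogeneous structure on $H^{n+1}\times S^{n-1}$.
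\end{abstract}
\maketitle

\section{Introduction}
Let $g_0$ be the flat metric on a domain in $\R^{2n}$. Which closed two--forms can be written as $\omega=f\,g_0(J\cdot,\cdot)$, where $f$ is a positive function and $J$ is an orthogonal almost complex structure? Equivalently, what are the almost K\"ahler structures $(g,\omega)$ whose metric is conformally flat? This is the analogue for two--forms of the question answered for maps by Liouville's theorem. In dimension four the problem is linear, as every nowhere vanishing closed self--dual form is a solution. In higher dimensions the condition $J^2=-\mathrm{Id}$ makes it non--linear.

Olszak \cite{Ol} proved that an almost K\"ahler metric of constant curvature in dimension $2n\geq8$ is flat and K\"ahler. For the lower dimensions see \cite{OS,Ar} and the survey \cite{AD}. Kassabov \cite{Ka} treated the conformally flat structures which satisfy Gray's second curvature identity. Conformal flatness alone does not force integrability: Catalano, Defever, Deszcz, Hotlo\'s and Olszak \cite{CDDHO} found non--K\"ahler examples for every $n\geq 2$. The corresponding problem for closed $G_2$--structures was solved by Ball \cite{Ba}, but to our knowledge no classification has been available in the almost K\"ahler case.

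We shall solve the problem for all $n\geq4$. Let $x,y\in\R^n$ and $c\in\R$, and set
\[
\Delta_c=1-2c\,x\cdot y+c^2|x|^2|y|^2,\qquad \phi_c=-\frac{1}{2c}\log \Delta_c,\qquad \phi_0=x\cdot y .
\]
Take two polynomials $q_i(x)=a_i|x|^2+2b_i\cdot x+d_i$ such that
\begin{equation}\label{disc}
a_1d_1-|b_1|^2=-(a_2d_2-|b_2|^2).
\end{equation}
In the region where $q_1(x)$, $q_2(y)$ and $\Delta_c$ are positive consider
\begin{equation}\label{model}
g=\frac{1}{\Delta_c}\Big(\frac{q_2(y)}{q_1(x)}|dx|^2+\frac{q_1(x)}{q_2(y)}|dy|^2\Big),\qquad
\omega=\sum_{a,b}\frac{\p^2\phi_c}{\p x^a\p y^b}\,dx^a\w dy^b .
\end{equation}
Theorem \ref{main} in \S\ref{secnormal} says that these structures are conformally flat and almost K\"ahler, and that there are no others if $n\geq 4$. The choice $c=0$, $q_1=1$, $q_2=|y|^2$ gives
\begin{equation}\label{hom}
g=|y|^2|dx|^2+|y|^{-2}|dy|^2,\qquad \omega=\sum_a dx^a\w dy^a,\qquad y\neq0,
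\end{equation}
which is a non--K\"ahler structure on the Riemannian product $H^{n+1}\times S^{n-1}$. In \S\ref{seccomplete} we show that it is characterised among the non--flat solutions by constancy of the scalar curvature, and also by completeness.

The proof has an algebraic and a differential part. In \S\ref{secrank} we show that the Hermitian part of the Schouten tensor has rank at most one (Theorem \ref{rank}). This is a dimension count if $n\geq5$, but for $n=4$ a second algebraic type has to be excluded. The Nijenhuis tensor is then the skew product of a one--form and a unitary quadratic form. In \S\ref{secprol} we prolong the equations for this pair, and show that the quadratic form defines two conformal Lagrangian foliations (Theorem \ref{split}).

\section{Structure equations}
Let $(M,g,\omega)$ be a smooth, conformally flat almost K\"ahler manifold of dimension $2n\geq6$. Choose a local basis $\theta^a$ of $(1,0)$--forms, with conjugates $\bt_a$ and dual vectors $e_a$, such that $g=2\theta^a\bt_a$ and $\omega=i\theta^a\w\bt_a$. Complex conjugation raises and lowers indices. We write $\alpha'$ and $\alpha''$ for the $(1,0)$ and $(0,1)$ parts of a one--form, and $\p f=(df)'$. The Hermitian product of $(1,0)$--forms is $\langle\alpha,\beta\rangle=\alpha_a\bar\beta^a$.

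The Levi--Civita connection consists of a skew--Hermitian matrix of one--forms $\ka^a_b$ and a skew matrix of one--forms $\beta_{ab}$. Let $D$ be the exterior covariant derivative of $\ka$, so that $Dv_a=dv_a-\ka^b_a\w v_b$ and $D^2v_a=-\Phi^b_a\w v_b$, where $\Phi=d\ka+\ka\w\ka$. Then
\begin{equation}\label{S1}
D\bt_a=-\beta_{ab}\w\theta^b,\qquad D\theta^a=-\bar\beta^{ab}\w\bt_b,
\end{equation}
and $d\omega=0$ is equivalent to
\begin{equation}\label{cyc}
\beta_{ab}=B_{abc}\theta^c,\qquad B_{abc}+B_{bca}+B_{cab}=0 .
\end{equation}
The tensor $B$ is equivalent to the Nijenhuis tensor, and vanishes exactly for K\"ahler structures. Let $P$ be the Schouten tensor, and let $P_a=P(e_a,\cdot)$. The vanishing of the Weyl and Cotton tensors reads
\begin{align}
D\beta_{ab}&=P_a\w\bt_b+\bt_a\w P_b,\label{S2}\\
\Phi^a_b&=\bar P^a\w\bt_b+\theta^a\w P_b-\bar\beta^{ac}\w\beta_{cb},\label{S3}\\
DP_a&=-\beta_{ab}\w\bar P^b.\label{S4}
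\end{align}
In a frame which diagonalises the Hermitian part of $P$ we have (with no sum over $a$)
\[
P_a=S_a-h_a\bt_a,\qquad S_a=S_{ab}\theta^b,\qquad S_{ab}=S_{ba},\qquad h_1\geq\dots\geq h_n .
\]
By \eqref{S1} and \eqref{cyc} any $(1,0)$--form satisfies $(d\alpha)^{0,2}=-\sum_{d<e}\langle\alpha,\beta_{de}\rangle\,\bt_d\w\bt_e$. The $(0,2)$ part of \eqref{S2} therefore says that
\begin{equation}\label{gram}
\text{the forms $\beta_{ab}$, $a<b$, are mutually orthogonal, and } |\beta_{ab}|^2=h_a+h_b .
\end{equation}
This is a case of an identity of Gray \cite{Gr}. Wherever the diagonalising frame is smooth, the conjugate of the $(0,2)$ part of \eqref{S4} is, for each $a$,
\begin{equation}\label{cod}
\p h_a\w\theta^a-\sum_b(h_a-h_b)(\ka^a_b)'\w\theta^b+\sum_{d<e}\langle\beta_{de},S_a\rangle\,\theta^d\w\theta^e=0 .
\end{equation}

We shall need two variants of Cartan's lemma.
\begin{lemma}\label{cartan}
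Let $i,j=1,\dots,m$, where $m\geq3$, and let $X_i,Y_i$ be one--forms.
\begin{enumerate}
\item If the one--forms $\alpha_i$ are independent and $X_i\w\alpha_j=X_j\w\alpha_i$, then $X_i=0$.
\item If the $2m$ one--forms $\alpha_i,\gamma_i$ are independent and $X_i\w\alpha_j+Y_i\w\gamma_j$ is symmetric in $i,j$, then $X_i=s\gamma_i$ and $Y_i=-s\alpha_i$ for some scalar $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (2), Cartan's lemma puts $X_i$ and $Y_i$ in the span of $\alpha_i,\gamma_i,\alpha_j,\gamma_j$ for each $j\neq i$. Hence $X_i=a_i\alpha_i+b_i\gamma_i$ and $Y_i=c_i\alpha_i+d_i\gamma_i$. The equations become $a_i+a_j=d_i+d_j=b_i+c_j=0$ for $i\ne j$, and the claim follows as $m\geq3$. The proof of (1) is the same.
\end{proof}
In particular, \eqref{S2} shows that $g$ is flat on any open set where $B=0$.

\section{Obstructions algebraic in the Schouten tensor}\label{secrank}
\begin{theo}\label{rank}
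If $n\geq4$, then $h_2=\dots=h_n=0$ at every point of $M$.
\end{theo}
We begin with a count which, for constant curvature, gives the theorem of Olszak \cite{Ol} (compare \cite{Ar}).
\begin{lemma}\label{count}
If the conclusion of Theorem \ref{rank} fails at a point, then $n=4$, and near this point $(h_1,h_2,h_3,h_4)=(h+\ep,h,h,-h)$, where $h>0$ and $\ep\geq0$.
\end{lemma}
\begin{proof}
By \eqref{gram} the sums $h_a+h_b$ with $a<b$ are non--negative, and at most $n$ of them are positive. In particular $h_{n-1}\geq|h_n|$. If $h_{n-1}=0$ then $h_2=0$, as otherwise at least $2n-3>n$ sums are positive. If $h_{n-1}>0$, which is an open condition, then $\binom{n-1}{2}\leq n$, so $n=4$. At most one of the sums $h_a+h_4$ can then be positive.
\end{proof}

To exclude this case we may pass to an open subset with a smooth diagonalising frame, on which either $\ep\equiv0$ or $\ep>0$. Both possibilities will lead to six--dimensional leaves, so we first record an identity in dimension six.

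\begin{lemma}\label{six}
Let $n=3$, and use a smooth diagonalising frame. Let $I,L$ run over the pairs $12,13,23$, and write $D\beta_I=d\beta_I+\Gamma_I^L\w\beta_L$. Assume that all $G_I=|\beta_I|^2$ are positive. Then, for each $I$,
\begin{equation}\label{sixeq}
\p\log G_I\w\beta_I+\sum_L\Big(1-\frac{G_I}{G_L}\Big)(\Gamma^L_I)'\w\beta_L=\sum_{d\neq e}\frac{\langle\beta_I,S_e\rangle}{h_d+h_e}\,\theta^d\w\beta_{de}.
\end{equation}
Moreover it is impossible that $S=0$ and $h_1=h_2=h_3$ is constant on an open set.
\end{lemma}
\begin{proof}
The $(1,1)$ and $(2,0)$ parts of \eqref{S2} give
\[
DB_{abc}=C_{abcd}\theta^d+S_{bc}\bt_a-S_{ac}\bt_b,\qquad C_{abcd}=C_{abdc}.
\]
Set $C_{If}=C_{Icf}\theta^c$. Differentiating \eqref{gram} we find, for $L=de$,
\begin{equation}\label{dgram}
\langle C_{If},\beta_L\rangle\theta^f=\delta_I^L\,\p G_I+(G_L-G_I)(\Gamma^L_I)'-\langle\beta_I,S_e\rangle\theta^d+\langle\beta_I,S_d\rangle\theta^e .
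\end{equation}
Expanding $\theta^f\w C_{If}=0$ in the basis $\beta_L$ gives \eqref{sixeq}.

If $S=0$ and all $h_a$ equal a constant $h>0$, then \eqref{dgram} gives $DB=0$. The determinant of $(B_{Ic})$ is then a non--zero parallel section of the cube of the canonical bundle, so $\Phi^a_a=0$. But \eqref{S3} and \eqref{gram} give $\Phi^a_a=-6h\,\theta^a\w\bt_a$.
\end{proof}
The last assertion is the known fact that $H^6$ has no local almost K\"ahler structure \cite{Ar}. For the rest of this section $n=4$, and Greek indices run over $1,2,3$. If the distribution $\theta^4=0$ is integrable, and the forms $\ka^\alpha_4$, $\beta_{\alpha4}$ vanish on its leaves, then \eqref{S1}--\eqref{S4} restrict to the same equations with $n=3$ on each leaf.

\begin{prop}\label{eps0}
The case $\ep\equiv0$ does not occur.
\end{prop}
\begin{proof}
Here $\beta_{\alpha4}=0$, and \eqref{S2} gives $-\ka^\delta_4\w\beta_{\alpha\delta}=P_\alpha\w\bt_4+\bt_\alpha\w P_4$. By Lemma \ref{cartan} the $(2,0)$ part implies $(\ka^\delta_4)'=0$. The $(1,1)$ part then implies
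\[
\ka^\delta_4=K^\delta\bt_4,\qquad S_4=0,\qquad S_\alpha=K^\delta\beta_{\alpha\delta}
\]
for some functions $K^\delta$. Equation \eqref{S4} with $a=4$ becomes $(dh-2hK^\alpha\bt_\alpha)\w\bt_4=0$. Thus the real form $dh$ has type $(0,1)$, so $dh=0$, $K=0$ and $S=0$. The leaves of $\theta^4=0$ now contradict Lemma \ref{six}.
\end{proof}

\begin{prop}\label{epspos}
The case $\ep>0$ does not occur.
\end{prop}
\begin{proof}
Let $j,k\in\{2,3\}$, and put $N=2h+\ep$. We have $\beta_{j4}=0$, and the forms
\[
\beta_j=\beta_{1j},\qquad \nu=\beta_{23}=\nu_a\theta^a,\qquad \mu=\beta_{14}=\mu_a\theta^a
\]
are an orthogonal basis of $(1,0)$--forms, with $|\beta_j|^2=N$, $|\nu|^2=2h$ and $|\mu|^2=\ep$. By \eqref{cyc},
\begin{equation}\label{cyc4}
\nu_4=0,\qquad \beta_j(e_4)=\mu_j .
\end{equation}

\smallskip\noindent
{\em Step 1: the connection forms.} Equation \eqref{S2} for $\beta_{j4}$ is
\begin{equation}\label{star}
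-\ka^1_j\w\mu-\ka^\alpha_4\w\beta_{j\alpha}=P_j\w\bt_4+\bt_j\w P_4 .
\end{equation}
Its $(1,1)$ part shows that there are functions $p,m,c_j,K^\alpha$ such that
\begin{gather*}
S_4=p\mu+m\nu,\qquad S_j=c_j\mu+K^\alpha\beta_{j\alpha},\qquad (\ka^1_j)''=-p\bt_j+c_j\bt_4,\\
(\ka^1_4)''=K^1\bt_4,\qquad(\ka^2_4)''=m\bt_3+K^2\bt_4,\qquad(\ka^3_4)''=-m\bt_2+K^3\bt_4 .
\end{gather*}
The coefficient of $\theta^2\w\theta^3$ in \eqref{cod} with $a=4$ is $6h\bar m$. Hence $m=0$ and $P_4=p\mu+h\bt_4$. From \eqref{S2}, \eqref{S1} and \eqref{S4} we have
\begin{equation}\label{three}
\begin{aligned}
d\mu&=(\ka^1_1+\ka^4_4)\w\mu+\ka^j_4\w\beta_j+P_1\w\bt_4+\bt_1\w P_4,\\
d\bt_4&=\ka^4_4\w\bt_4+\ka^\alpha_4\w\bt_\alpha+\mu\w\theta^1,\\
dP_4&=\ka^4_4\w P_4+\ka^\alpha_4\w P_\alpha+\mu\w\bar P^1 .
\end{aligned}
\end{equation}
Substitute the first two equations into the third. Modulo $\mu$ and $\bt_4$, the $(1,1)$ part of the result is $\sum_\alpha(h+h_\alpha)(\ka^\alpha_4)'\w\bt_\alpha\equiv0$. Together with the $(2,0)$ part of \eqref{star} this gives
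\[
\ka^\alpha_4=X^\alpha\mu+K^\alpha\bt_4,\qquad (\ka^1_j)'=X^\alpha\beta_{j\alpha}+z_j\mu
\]
for some functions $X^\alpha,z_j$. Write $X^\flat=X^\alpha\bt_\alpha$ and $X^*=\bar X_\alpha\theta^\alpha$, and similarly for $K$. Set
\[
u=X^1,\quad Y=p+K^1,\quad \gamma=X^j\beta_j,\quad A=\ka^1_1-\gamma+p\bt_1,\quad \eta=\bt_1+\ep^{-1}(K^j\beta_j-S_1).
\]
Equations \eqref{three} now give
\begin{gather}
d\mu=(\ka^4_4+A)\w\mu-\ep\eta\w\bt_4,\qquad d\bt_4=(\ka^4_4-K^\flat)\w\bt_4-(X^\flat+\theta^1)\w\mu,\label{dmu}\\
dh\equiv2hK^\flat+\ep Y\eta\mod(\mu,\bt_4).\label{dh}
\end{gather}
The terms of \eqref{cod} with $a=j$ which contain $\theta^4$ give $dh(e_4)\theta^j+2hX^j\mu\equiv2\ep\bar c^j\theta^1$ modulo $\theta^4$. The $2\times2$ matrix $X^j\mu_k$ is therefore scalar. It has rank at most one, so
\begin{equation}\label{rel1}
dh(e_4)=0,\qquad X^j\mu_k=0,\qquad \ep\bar c^j=hX^j\mu_1 .
\end{equation}
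The symmetry $S_{4j}=S_{j4}$, and the coefficient of $\theta^j\w\theta^4$ in \eqref{cod} with $a=1$, give
\begin{equation}\label{rel2}
Y\mu_j=c_j\mu_4,\qquad \ep z_j\mu_4=(N+\ep)u\mu_j .
\end{equation}
On any open set where $X^2=X^3=0$, equation \eqref{S3} for $\Phi^j_4$ implies
\begin{equation}\label{rel3}
\big(u\ka^j_1-\bar\beta^j-K^j(u\bt_1+\theta^1)-p\theta^j\big)\w\mu\equiv0\mod\bt_4 .
\end{equation}
On such a set $u\neq0$, as otherwise $\bar\beta^2$ and $\bar\beta^3$ would both be multiples of $\bt_4$.

\smallskip\noindent
{\em Step 2: $\mu_2=\mu_3=0$.} Suppose that this fails on an open set. There \eqref{rel1} and \eqref{rel2} give $X^j=c_j=Y=0$. Thus $u\neq0$, and \eqref{rel2} shows that $\mu_4\neq0$ and $(z_2,z_3)\neq0$. By \eqref{dh}, $\p h$ is a multiple of $\mu$. It vanishes on $e_4$, so $dh=0$. Hence $K=0$ and $p=0$, and so $\ka^j_4=S_j=S_4=0$. The equation for $\Phi^j_4$ is now $(u\ka^j_1-\bar\beta^j)\w\mu=0$. Its $(1,1)$ part gives $(|u|^2-1)\bar\beta^j=u\bar z^j\bar\mu$, so $z_j=0$. This is a contradiction.

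\smallskip\noindent
{\em Step 3: reduction to six dimensions.} By \eqref{cyc4} the forms $\beta_2,\beta_3,\nu$ span the same space as $\theta^1,\theta^2,\theta^3$. Hence $\mu=\mu_4\theta^4$ with $|\mu_4|^2=\ep$, and $c_j=z_j=0$ by \eqref{rel2}. By \eqref{dmu} the distribution $\theta^4=0$ is integrable, and Lemma \ref{six} applies to its leaves. Compare the first equation in \eqref{dmu} with the conjugate of the second. On the leaves we obtain
\begin{equation}\label{leaf1}
\eta=X^*+\bt_1,\qquad \p\log\ep=K^*-\gamma+\bar p\,\theta^1 .
\end{equation}
As $h$ is real, \eqref{dh} gives
\begin{equation}\label{leaf2}
\p h=\ep YX^*=2hK^*+\ep\bar Y\theta^1 .
\end{equation}
The formula for $\eta$ shows that $S_\alpha=K^\delta\beta_{\alpha\delta}-\ep\delta^1_\alpha X^*$. In view of \eqref{cyc}, the symmetry of $S$ is equivalent to $\nu(K)=0$ and $\beta_j(K)=\ep\bar X_j$. Expanding $K^*$ in the basis $\beta_2,\beta_3,\nu$, and evaluating $S_\alpha$ on $K$, we find
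\begin{equation}\label{leaf3}
NK^*=\ep\gamma,\qquad S_\alpha(K)=-\ep K^1\bar X_\alpha .
\end{equation}

Suppose that $X^2=X^3=0$ on an open set. Then $u\neq0$, $K=0$, $S_j=0$, $S_1=-\ep\bar u\theta^1$ and $(\ka^1_j)'=-u\beta_j$. Equation \eqref{sixeq} with $I=23$ becomes
\[
\p\log h\w\nu+\frac{\ep u}{N}\big(2\beta_2\w\beta_3-\nu_1\theta^j\w\beta_j\big)=0 .
\]
Wedge this with $\nu$ and take norms. Since $|\nu_1|\leq\sqrt{2h}$ we get $2N\sqrt{2h}\leq4h\sqrt N$, that is $N\leq2h$, which is false.

\smallskip\noindent
{\em Step 4: the case $(X^2,X^3)\neq0$.} By \eqref{leaf3} $K\neq0$, so $Y\neq0$ by \eqref{leaf2}. Change the phase of $\theta^1$, and rotate $\theta^2,\theta^3$, so that $Y>0$, $X^2=r>0$ and $X^3=0$. With $t=\ep Y/(2h)$, equations \eqref{leaf2} and \eqref{rel1} give
\[
K=t(X-e_1),\qquad dh=2ht(X^*+X^\flat)\quad\text{on } M .
\]
The coefficient of $\theta^4\w\bt_4$ in $d\theta^\alpha$ is $K^\alpha$. Thus $d^2h=0$ implies that $X^*(K)=t(|X|^2-\bar u)$ is real. Hence $u$ and $p=Y-t(u-1)$ are real. We shall show that $u$ is both negative and positive.

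By \eqref{leaf3} we have $r\langle\beta_2,S_\alpha\rangle=-Nt(u-1)X^\alpha$. As $(\ka^3_1)'=p\theta^3$, equation \eqref{sixeq} with $I=12$ gives
\[
\big(r\,\p\log N+t(u-1)(r\theta^1-u\theta^2)\big)\w\beta_2\equiv0\mod\theta^3 .
\]
The form $\gamma=r\beta_2$ is a non--zero multiple of $K^*=t((u-1)\theta^1+r\theta^2)$. The one--form in brackets must therefore annihilate $re_1+(1-u)e_2$. By \eqref{leaf1} and \eqref{leaf2}, the value of $\p N$ on this vector is $r(4ht+\ep p)$. We obtain
\[
2hr^2(u+2)+Nu(u-1)^2=0,\qquad\text{and so}\quad u<0 .
\]

Now consider the symmetric product
\[
\mathcal Q=\ka^1_4\,\mu+P_4\,\bt_4=u\mu^2+Y\mu\,\bt_4+h\,\bt_4^{\,2},
\]
and let $Z$ be a vector field tangent to the leaves. Using \eqref{three}, and \eqref{S3} for $\Phi^1_4$, we find
\[
\mathcal L_Z\mathcal Q=2\ka^4_4(Z)\mathcal Q-\ka^j_4\big(\ka^1_j(Z)\mu+\beta_j(Z)\ka^1_4+P_j(Z)\bt_4+\bt_j(Z)P_4\big).
\]
By \eqref{star} the bracket equals $\beta_{jk}(Z)\ka^k_4$, so the second term vanishes. Comparing coefficients with the help of \eqref{dmu} gives, on the leaves,
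\[
du=-2uA+Y\bar\eta,\qquad dY=Y(K^\flat-A)+2\ep u\eta+2h\bar\eta,\qquad dh=2hK^\flat+\ep Y\eta .
\]
Therefore
\[
d(hu/Y^2)=Y^{-3}(Y^2-4hu)(h\bar\eta+\ep u\eta).
\]
The left hand side is real, and $Y^2-4hu>0$. In $h\bar\eta+\ep u\eta$ the coefficients of $\theta^2$ and $\bt_2$ are $\ep ur$ and $hr$. Hence $u=h/\ep>0$, which is a contradiction.
\end{proof}
Lemma \ref{count} and Propositions \ref{eps0} and \ref{epspos} together prove Theorem \ref{rank}.

\section{Prolongation and the Lagrangian foliations}\label{secprol}
\begin{theo}\label{split}
Let $n\geq4$. There is a non--empty open subset of $M$, with coordinates $(x,y)\in\R^n\times\R^n$, on which
\begin{equation}\label{twisted}
g=U(x,y)\,g_1+V(x,y)\,g_2,\qquad \omega=\omega_{ab}(x,y)\,dx^a\w dy^b,
\end{equation}
where $g_1$ is a metric in the variables $x$, and $g_2$ is a metric in the variables $y$.
\end{theo}
This is clear in the flat K\"ahler case, so we work on an open set where $B\neq0$. By Theorem \ref{rank} we have $h_1=\rho^2$ with $\rho>0$, and $h_i=0$, where from now on $i,j=2,\dots,n$. By \eqref{gram} and \eqref{cyc},
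\[
\beta_{ij}=0,\qquad \beta_{1i}=\rho(z_i\theta^1+T_{ij}\theta^j),\qquad T_{ij}=T_{ji},\qquad T\bar T+zz^*=\mathrm{Id}.
\]
After shrinking the open set, either $z$ vanishes nowhere (the {\em generic} case), or $z\equiv0$ (the {\em special} case). In both cases $Q_{ij}=T_{ij}$ and $Q_{1i}=Q_{i1}=z_i$ can be completed to a smooth symmetric unitary matrix $Q_{ab}$. In the special case $Q_{11}$ is any function of modulus one. In the generic case, computing $T\bar TT$ in two ways gives $T\bar z=qz$ for a scalar $q$ with $|q|^2=1-|z|^2$, and we take $Q_{11}=-\bar q$. Set
\[
\ze_a=Q_{ab}\theta^b,\qquad E_a=\delta^1_a,\qquad F_a=Q_{1a},\qquad w_a=\rho E_a .
\]
Then $\ze_a\w\theta^a=0$, and
\begin{equation}\label{wQ}
\beta_{ab}=w_a\ze_b-w_b\ze_a,\qquad D\bt_a=-\rho\,\theta^1\w\ze_a .
\end{equation}
The main step in the proof is the following formula for the derivative of $\ze_a$.

\begin{prop}\label{closed}
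The phase of $\theta^1$, and in the special case the function $Q_{11}$, can be chosen so that
\begin{equation}\label{Dzeta}
D\ze_a=\rho\,\ze_1\w\ze_a-\rho(\theta^1+\bt_1)\w\bt_a+w_a\Theta,\qquad\text{where}\quad\Theta=\bt_b\w\theta^b=i\omega .
\end{equation}
\end{prop}
\begin{proof}
{\em Step 1: first derivatives.} Equation \eqref{S2} for $\beta_{ij}=0$ says that $\ka^1_i\w\rho\ze_j+P_i\w\bt_j$ is symmetric in $i,j$. By Lemma \ref{cartan} and the symmetry of $S$, there are functions $s$ and $\tau$ such that
\begin{equation}\label{Pform}
\ka^1_i=s\bt_i,\qquad P_a=-s\rho\ze_a+w_a\chi,\qquad \chi=\tau\theta^1-\rho\bt_1 .
\end{equation}
Thus
\begin{equation}\label{Dw}
Dw_a=-\lambda w_a-s\rho\bt_a,\qquad\text{where}\quad\lambda=-d\log\rho+\ka^1_1-s\bt_1,
\end{equation}
and \eqref{S2} for $\beta_{1i}$ becomes
\begin{equation}\label{Dzi}
D\ze_i=\lambda\w\ze_i+\chi\w\bt_i .
\end{equation}
We have $D\ze_a=DQ_{ab}\w\theta^b-\rho\bt_1\w\bt_a$, so the $(1,1)$ part of \eqref{Dzi} determines $(DQ_{ib})''$. Unitarity, in the form $DQ=-Q(D\bar Q)Q$, determines $(DQ)'$ from $(DQ)''$. The result is
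\begin{equation}\label{DQ}
DQ_{ab}=(\lambda''-\overline{\lambda''})Q_{ab}-\tau(\bt_aE_b+\bt_bE_a)+\bar\tau(\ze_aF_b+\ze_bF_a)+E_aE_b\bar\xi-F_aF_b\xi
\end{equation}
for some $(1,0)$--form $\xi$.

The tensor $Q$ defines an antiunitary involution of $T^{1,0}M$. The orthogonal complement of $e_1$ and of its image is invariant, and has an orthonormal basis of fixed vectors. At any given point we may therefore rotate $e_2,\dots,e_n$ so that $Q_{ia}=\delta_{ia}$ for $i\geq3$. In particular $F_3=F_4=0$ at this point. The $(2,0)$ part of \eqref{Dzi} reads $(\lambda'+\overline{\lambda''}+\bar\tau\ze_1)\w\ze_i=-F_i\,\xi\w\ze_1$. Taking $i=3,4$, and then $i=2$, gives
\begin{equation}\label{twozero}
\lambda'+\overline{\lambda''}=-\bar\tau\ze_1,\qquad F_2\,\xi\w\ze_1=0 .
\end{equation}
By \eqref{Dw} the first of these equations is equivalent to
\begin{equation}\label{drho}
2\p\log\rho=\bar\tau\ze_1-\bar s\theta^1 .
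\end{equation}

\smallskip\noindent
{\em Step 2: the integrability condition for \eqref{DQ}.} We compute $D^2Q_{3j}$ at the given point, for $j=2$ and $j=4$, modulo $\ze_3=\theta^3$. We have $DQ_{3j}\equiv0$, $DE_i=-s\bt_i$, $DF_3\equiv-\tau\bt_3$ and $D\ze_3\equiv\chi\w\bt_3$. Differentiating \eqref{DQ} therefore gives
\[
D^2Q_{3j}\equiv\big(\bar\tau F_j\chi+|\tau|^2\ze_j-\tau F_j\xi\big)\w\bt_3 .
\]
On the other hand, \eqref{S3} and \eqref{Pform} give
\[
D^2Q_{3j}=-\Phi^c_3Q_{cj}-\Phi^3_j\equiv\big(\rho^2\ze_j-\rho F_j\bar\chi\big)\w\bt_3 .
\]
Since $\bar\tau\chi+\rho\bar\chi=(|\tau|^2-\rho^2)\theta^1$, we conclude that
\[
(|\tau|^2-\rho^2)(\ze_j+F_j\theta^1)\equiv\tau F_j\xi\mod\ze_3 .
\]
The case $j=4$ shows that $|\tau|=\rho$. In the generic case $F_2\neq0$, and $j=2$ shows that $\xi$ is a multiple of $\ze_3$. By \eqref{twozero} it is also a multiple of $\ze_1$, so $\xi=0$. Replacing $\theta^1$ by $e^{i\psi}\theta^1$ multiplies $\tau$ by $e^{-2i\psi}$, so in the generic case we can arrange
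\begin{equation}\label{gauge}
\tau=-\rho,\qquad\xi=0 .
\end{equation}

In the special case $DQ_{1i}=\bar s\ze_i-sQ_{11}\bt_i$, and comparison with \eqref{DQ} gives $\tau=sQ_{11}$. Thus $|s|=\rho$. Choose the phase of $\theta^1$ so that $s=\rho$, and take $Q_{11}=-1$. Then $\tau=-\rho$ and $P_1=-\rho^2\bt_1$, and $\rho$ is constant by \eqref{drho}. Equation \eqref{S3} for $\Phi^1_i$ gives $ds+s\ka^1_1=\bar P^1+s^2\bt_1$, so that
\begin{equation}\label{special}
\ka^1_1=\rho(\bt_1-\theta^1),\qquad\lambda=-\rho\theta^1 .
\end{equation}
Comparing $DQ_{11}=2\ka^1_1$ with \eqref{DQ} gives $\xi=0$. Hence \eqref{gauge} holds in this case too.

\smallskip\noindent
{\em Step 3: determination of $\lambda$.} By \eqref{DQ}, \eqref{twozero} and \eqref{gauge}, the equation
\[
D\ze_a=\lambda\w\ze_a+\chi\w\bt_a+w_a\Theta
\]
holds for all $a$. We differentiate it, and write $\sim$ for equality up to terms $A_1\w\ze_a+A_2\w\bt_a$, where the two--forms $A_1,A_2$ do not depend on $a$. Equations \eqref{wQ} and \eqref{Dw} give $D^2\ze_a\sim-2w_a\lambda\w\Theta$, while \eqref{S3} gives
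\[
D^2\ze_a=-\Phi^b_a\w\ze_b\sim-w_a\bar\beta^{bc}\w\ze_c\w\ze_b=-2w_a\rho\,\ze_1\w\Theta .
\]
Hence $A_1\w\ze_a+A_2\w\bt_a=w_a(\lambda-\rho\ze_1)\w\Theta$ for some $A_1,A_2$. For each of $a=2,3,4$ this puts $A_1$ and $A_2$ in the ideal generated by $\ze_a$ and $\bt_a$. A two--form which lies in all three ideals vanishes. The case $a=1$ now gives $\lambda=\rho\ze_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Set $\sigma^\pm_a=\ze_a\pm\bt_a$. Since $\bar\sigma^{\pm a}=\pm\bar Q^{ab}\sigma^\pm_b$, the equations $\sigma^\pm=0$ define two complementary real distributions $\mathcal F^\pm$ of rank $n$. They are Lagrangian, because $\omega=\pm i\theta^a\w\sigma^\pm_a$. Moreover $g=g^++g^-$, where $g^\pm=\frac12\sigma^\pm_a\bar\sigma^{\pm a}$. Equations \eqref{wQ} and \eqref{Dzeta} give
\[
D\sigma^\pm_a=\rho(\ze_1\mp\theta^1)\w\sigma^\pm_a\pm(\bar w^b\bt_a-w_a\theta^b)\w\sigma^\pm_b .
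\]
Thus $\mathcal F^\pm$ are integrable. The matrices $\ka^b_a$ and $\bar w^b\bt_a-w_a\theta^b$ are skew--Hermitian, so $\mathcal L_Zg^\pm$ is a multiple of $g^\pm$ for every real vector field $Z$ tangent to $\mathcal F^\pm$. Hence $g^\pm$ is conformal to the pull--back of a metric on the local leaf space of $\mathcal F^\pm$. Take $x$ and $y$ to be coordinates on the two leaf spaces.
\end{proof}

\section{Normal forms}\label{secnormal}
We first describe the natural domain of \eqref{model}. The metrics $g_1=q_1^{-2}|dx|^2$ and $g_2=q_2^{-2}|dy|^2$ have constant curvatures $4(a_id_i-|b_i|^2)$, which by \eqref{disc} are $k$ and $-k$ for some $k$. Let $N_1$ and $N_2$ be the complete simply connected spaces with these curvatures. The coordinates $x$ and $y$ extend to conformal embeddings of $N_1$ and $N_2$ in $\R^n\cup\{\infty\}$, and
\[
g=\Delta^{-1}(g_1+g_2),\qquad\text{where}\quad\Delta=\frac{\Delta_c}{q_1q_2}.
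\]
The function $\Delta$ is the product of the null vectors
\[
L_1=q_1^{-1}(1,x,|x|^2),\qquad L_2=q_2^{-1}(c^2|y|^2,cy,1)
\]
with respect to the Lorentzian form $((a,v,b),(\hat a,\hat v,\hat b))\mapsto a\hat b+\hat ab-2v\cdot\hat v$. If $k\neq0$, the components of $L_i$ are affine functions on the sphere or hyperboloid $N_i$. If $k=0$, they are linear combinations of $1$, the Euclidean coordinates on $N_i$, and the sum of their squares. Thus $\Delta$ extends to a non--negative analytic function on $N_1\times N_2$. It vanishes on the graph $x=y/(c|y|^2)$ if $c\neq0$, and on $\{x=\infty\}\cup\{y=\infty\}$ if $c=0$. For $c\neq0$ the form $\omega$ is a constant multiple of the mixed Hessian of $\log\Delta$. In all cases $(g,\omega)$ therefore extends analytically to
\[
\mathcal M=\{\Delta>0\}\subset N_1\times N_2 .
\]
We call $(\mathcal M,g,\omega)$ a {\em model}. If $c\neq0$, an inversion in $y$ turns $\omega$ into a multiple of the mixed Hessian of $\log|x-y|$, the familiar symplectic form on the space of oriented geodesics of $H^{n+1}$.

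\begin{theo}\label{main}
Every model is a conformally flat almost K\"ahler manifold. Conversely, let $(M,g,\omega)$ be a connected, simply connected, conformally flat almost K\"ahler manifold of dimension $2n\geq8$. Then there is a local diffeomorphism from $M$ to a model which preserves the metric and the symplectic form.
\end{theo}
We shall treat the conformal class and the two--form separately.

\begin{lemma}\label{product}
A conformally flat metric of the form \eqref{twisted} is locally conformal to a product of a metric in $x$ and a metric in $y$ with opposite constant curvatures.
\end{lemma}
\begin{proof}
Rescale the metric to $g_1+e^{2f}g_2$. The submanifolds $y=\mathrm{const}$ are totally geodesic, so the curvature components with three $x$--indices and one $y$--index vanish. As the Weyl tensor is zero, the mixed components of the Ricci tensor vanish as well. These components equal $(1-n)\,\p^2f/\p x^a\p y^b$ (see \cite{FGKU}), so $f=f_1(x)+f_2(y)$. The metric is therefore conformal to a Riemannian product. A product with factors of dimension at least two is conformally flat if and only if the factors have opposite constant curvatures \cite[1.167]{Be}.
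\end{proof}

\begin{lemma}\label{liouville}
Let $n\geq3$, and let $\omega=\omega_{ab}(x,y)dx^a\w dy^b$ be a closed form such that $(\omega_{ab})$ is everywhere a non--zero multiple of an orthogonal matrix. After a M\"obius transformation of $x$ and another of $y$, we have locally $\omega_{ab}=\p^2\phi_c/\p x^a\p y^b$ for some constant $c$.
\end{lemma}
\begin{proof}
Work near the origin. As $d\omega=0$, we have $\omega_{ab}=\p^2\phi/\p x^a\p y^b$ for a function $\phi$ with $\phi(x,0)=\phi(0,y)=0$. The maps $x\mapsto\nabla_y\phi(x,y)$ and $y\mapsto\nabla_x\phi(x,y)$ are conformal, and hence M\"obius by Liouville's theorem. Take $\nabla_y\phi(x,0)$ as the new coordinate $x$, and then $\nabla_x\phi(0,y)$ as the new coordinate $y$. The second change is tangent to the identity at the origin, so now
\[
\nabla_y\phi(x,0)=x,\qquad\nabla_x\phi(0,y)=y .
\]
For each $y$ the M\"obius map $x\mapsto\nabla_y\phi(x,y)$ fixes the origin, and is tangent to the identity there. Hence
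\[
\nabla_y\phi=\frac{x-|x|^2v}{1-2v\cdot x+|v|^2|x|^2}=x+2(v\cdot x)x-|x|^2v+O(|x|^3)
\]
for some $v=v(y)$ with $v(0)=0$. The quadratic term is a gradient in $y$, so for every constant vector $x$
\[
2\,d(v\cdot x)\w(x\cdot dy)=|x|^2d(v\cdot dy).
\]
Summing over an orthonormal basis gives $(n-2)\,d(v\cdot dy)=0$. The gradient of $v\cdot x$ is therefore parallel to $x$ for all $x$, which means that $\p v_a/\p y^b=c\,\delta_{ab}$. Commuting derivatives shows that $c$ is constant. Thus $v=cy$ and $\phi=\phi_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The metric of a model is conformal to $g_1+g_2$, which is conformally flat. The form $\omega$ is closed, and its matrix is the Jacobian of the M\"obius map $x\mapsto(x-c|x|^2y)/\Delta_c$. This is $\Delta_c^{-1}$ times an orthogonal matrix, so $(g,\omega)$ is almost K\"ahler.

For the converse, Theorem \ref{split} and Lemma \ref{product} give an open set on which $g$ is conformal to $q_1^{-2}|dx|^2+q_2^{-2}|dy|^2$, where $q_1,q_2$ satisfy \eqref{disc}, and on which $\omega=\omega_{ab}dx^a\w dy^b$. The almost complex structure exchanges the two factors isometrically, so Lemma \ref{liouville} applies. M\"obius transformations preserve the form of the two constant curvature metrics, and a conformal class contains at most one metric compatible with $\omega$. Hence some open subset of $M$ is isomorphic to an open subset of a model $\mathcal M$.

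To extend this isomorphism, note first that $\omega$ is real analytic in conformally flat coordinates. Indeed, with respect to the flat metric, $\omega^{n-1}$ is a constant multiple of $|\omega|^{n-2}*\omega$. Writing locally $\omega=d\alpha$ with $\delta\alpha=0$, we obtain
\[
\delta(|d\alpha|^{n-2}d\alpha)+d\delta\alpha=0 .
\]
This system is analytic and elliptic where $d\alpha\neq0$, and smooth solutions of such systems are analytic \cite{Mo}.

The product $N_1\times N_2$ embeds conformally in $S^{2n}$, as the complement of a round $S^{n-1}$ if $k\neq0$, and of a point if $k=0$. As $M$ is simply connected, the local isomorphism extends to a conformal immersion $\Psi:M\to S^{2n}$, the developing map \cite{Ku}. The closed set $\Sigma=S^{2n}\setminus\mathcal M$ is a finite union of submanifolds of dimension at most $n$, so $M\setminus\Psi^{-1}(\Sigma)$ is connected. By analyticity $\Psi$ preserves $\omega$, and hence $g$, on this set.

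It remains to show that the image of $\Psi$ misses $\Sigma$. For this it is enough to check that the ratio of the model metric to the round metric is unbounded near every point of $\Sigma$. This is clear at the zeros of $\Delta$. If $k\neq0$, normalise $|k|=1$, and let $r$ be the distance from a base point in the hyperbolic factor. The ratio is $\cosh^2r/\Delta$, and $\Delta=O(\cosh r)$. If $k=0$, let $u,v$ be Euclidean coordinates on $N_1,N_2$. The ratio is a constant multiple of $(1+|u|^2+|v|^2)^2/\Delta$, and $\Delta=O(|u|^2)$ as $u\to\infty$ with $v$ fixed. In both cases the ratio is unbounded.
\end{proof}

\section{Constant scalar curvature and completeness}\label{seccomplete}
In this section $(M,g,\omega)$ is a connected, conformally flat almost K\"ahler manifold of dimension $2n\geq8$. If it is K\"ahler then it is flat. Both parts of the first corollary contain Olszak's theorem.

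\begin{col}\label{csc}
If the Ricci tensor is $J$--invariant, then $M$ is K\"ahler. If the scalar curvature is constant, then $M$ is either K\"ahler or, up to a constant scale, locally isomorphic to \eqref{hom}.
\end{col}
\begin{proof}
Assume that $M$ is not K\"ahler, and use the notation of \S\ref{secprol}. By \eqref{Pform} and \eqref{gauge} we have $S=-s\rho Q-\rho^2E\otimes E$. This is non--zero, which proves the first statement.

The scalar curvature is $-4(2n-1)\rho^2$. If it is constant, then \eqref{drho} shows that $\ze_1$ is a multiple of $\theta^1$, so we are in the special case. Consider the $O(n-1)$--bundle of frames in which $s=\rho$ and $Q_{ij}=\delta_{ij}$. On this bundle $\ka^i_j$ is real and skew, by \eqref{DQ} and \eqref{special}. By \eqref{wQ}, \eqref{Pform} and \eqref{special}, the forms $\ka^1_a$, $\beta_{ab}$ and $P_a$ are combinations of $\theta$ and $\bt$ with constant coefficients which depend only on $\rho$. The coframe $(\theta^a,\bt_a,\ka^i_j)$ therefore has constant structure functions, and any two such structures with the same $\rho$ are locally isomorphic. Up to scale \eqref{hom} is one of them. The proof of Theorem \ref{main} extends the local isomorphism to the universal cover of $M$.
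\end{proof}

\begin{col}\label{complete}
If $g$ is complete, then the universal cover of $M$ is isomorphic either to $\C^n$ or, up to a constant scale, to $H^{n+1}\times S^{n-1}$ with the structure \eqref{hom}.
\end{col}
\begin{proof}
The map in Theorem \ref{main} is now a Riemannian covering, so the model is complete.

Suppose that $k\neq0$, say $k=1$. Take a geodesic ray in $N_2$ tending to a finite boundary point $y_\infty$, and fix $x$ with $\Delta_c(x,y_\infty)\neq0$. Along the ray $\Delta$ grows like $e^r$, so its tail has finite length in $\mathcal M$. This contradicts completeness, and so $k=0$.

Now $\Delta$ is a polynomial in the Euclidean coordinates $u,v$, and its quartic part is a multiple of $|u|^2|v|^2$. This multiple must vanish, as otherwise the tail of a ray $u=v$ has finite length. If $c=0$, then $\Delta$ is the product of a function of $u$ and a function of $v$. Each is either constant or a multiple of the squared distance from a point, and at least one is constant. If $c\neq0$, then the coefficients of $|u|^2$ in $L_1$ and of $|v|^2$ in $L_2$ are orthogonal null vectors, so they are proportional. The M\"obius map whose graph is $\{\Delta=0\}$ is then a similarity $\Lambda$, and $\Delta$ is a multiple of $|u-\Lambda v|^2$.

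In all cases $\Delta$ is either constant, or a multiple of the squared distance from an $n$--plane in $\R^{2n}$. Thus $g$ has constant scalar curvature. By Corollary \ref{csc} we may take the model to be $\C^n$ or a rescaling of \eqref{hom}, and both are simply connected.
\end{proof}

\section{Outlook}
We have shown that in dimensions $2n\geq8$ the conformally flat almost K\"ahler structures form the finite--dimensional family \eqref{model}. In dimension four the solutions depend on arbitrary functions.

Our argument does not settle dimension six. The models exist there, but \eqref{gram} no longer restricts the Nijenhuis tensor, since three mutually orthogonal $(1,0)$--forms can have arbitrary lengths. We do not know whether \eqref{model} gives all the solutions when $n=3$. A first step would be to decide whether the three forms $\beta_{ab}$ can be linearly independent.

\end{document}
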